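\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title[A short proof of blow-up suppression for the PKS--NS system]{A short proof of blow-up suppression for the 2D parabolic-parabolic Patlak-Keller-Segel-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong shear flow can prevent chemotactic collapse, but it also steepens the chemical gradient that drives the collapse. Chen, Cui, Wang and Zhang recently proved that the first effect prevails for the fully parabolic Patlak--Keller--Segel--Navier--Stokes system on $\T\times\R$: perturbations of the Couette flow $(Ay,0)$ of any fixed size stay bounded for all time once $A$ is large. We give a short, self-contained proof of their theorem. It rests on one bootstrap assumption, a space-time Lebesgue bound for the nonzero modes of the density. Under this assumption the velocity, the chemical and the density are estimated one after another, uniformly in $A$. The growth of the chemical gradient does no harm, because the gradient of the Couette semigroup maps $H^2$ into $L^2_tL^\infty_{x,y}$ with a bound independent of $A$. One application of enhanced dissipation then closes the bootstrap. No division into time regimes, weighted energy, inviscid damping or Moser iteration is needed.
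\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the fully parabolic Patlak--Keller--Segel (PKS) model \cite{Patlak,KS}
\[
\partial_tn=\Delta n-\nabla\cdot(n\nabla c),\qquad \partial_tc=\Delta c-c+n,
\]
cells of density $n$ diffuse and climb the gradient of a chemical $c$ that they secrete. On the plane, suitable data of mass below $8\pi$ give global solutions \cite{CC}, while larger solutions can blow up \cite{Schweyer}. We are concerned with cells that are carried by a viscous fluid and act on it through buoyancy:
\begin{equation}\label{eq:original}
\begin{cases}
\partial_tn+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
\partial_tc+v\cdot\nabla c=\Delta c-c+n,\\
\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+ne_2,\qquad \nabla\cdot v=0.
\end{cases}
\end{equation}
Here $(x,y)\in\T\times\R$ with $\T=\R/2\pi\mathbb Z$, and $e_1,e_2$ are the coordinate vectors. Three lines of earlier work bear on this PKS--Navier--Stokes (PKS--NS) system.

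\smallskip
\textbf{Prescribed flows in the parabolic--elliptic model.} Sufficiently mixing flows rule out blow-up, by results of Kiselev--Xu \cite{KX} and Iyer--Xu--Zlato\v s \cite{IXZ}. Bedrossian--He \cite{BH} found that a strong shear does so in two dimensions by making the dynamics essentially one-dimensional. Kong--Tawri \cite{KT} treated a stochastic Couette flow.

\smallskip
\textbf{Prescribed flows in the fully parabolic model.} When the chemical is transported too, the shear amplifies $\nabla c$ before damping it. He \cite{He18}, for monotone shears, and Deng--Shi--Wang \cite{DSW}, for the Couette flow in $\R^3$, therefore assumed smallness of the initial chemical gradient. He \cite{He25a,He25b} later reached large data on $\T^3$ with time-dependent flows.

\smallskip
\textbf{Coupling to the fluid.} Zeng--Zhang--Zi \cite{ZZZ} obtained global solutions of \eqref{eq:original} near a strong Couette flow when the nonzero modes of the initial chemical gradient are small; see Wang--Wang--Wu \cite{WWW} for a PKS--NS system on the whole plane. Chen--Cui--Wang--Zhang \cite{CCWZ} removed this smallness. They run one bootstrap on an initial layer, with a weighted Sobolev energy built from time-dependent Fourier multipliers, and a second one afterwards. Both propagate enhanced dissipation for the density, the chemical and the vorticity together. Moser iterations then give the pointwise bounds.

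\smallskip
To our knowledge, \cite{CCWZ} contains the only earlier proof of that result. The simpler proof below comes from asking:
\begin{quote}
\itshape For which of the three unknowns is enhanced dissipation really needed?
\end{quote}
It is needed only for the density, and only in a time-integrated form.

Write $v=(Ay,0)+u$ and $\cL=\partial_t+Ay\partial_x-\Delta$. In these terms \eqref{eq:original} reads
\begin{equation}\label{eq:system}
\begin{cases}
\cL n=-\nabla\cdot(nu+n\nabla c),\\
\cL c+u\cdot\nabla c+c=n,\\
\cL u+Au_2e_1+u\cdot\nabla u+\nabla P=ne_2,\qquad\nabla\cdot u=0,
\end{cases}
\end{equation}
with data $(n_\ini,c_\ini,u_\ini)$ and with $\nabla P\in L^2$. The zero mode and the nonzero modes of a function are
\[
f_0=\frac1{2\pi}\int_\T f\,dx,\qquad f_{\neq}=f-f_0.
\]
We prove the following theorem, which is \cite[Theorem 1.1]{CCWZ} with the dependence of the bound on $A$ made explicit.

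\begin{theorem}\label{thm:main}
Let $0\le n_\ini\in L^1\cap H^2$ and $0\le c_\ini\in H^2\cap W^{1,\infty}$, and let $u_\ini\in H^3$ be divergence free. There are constants $\bar A$ and $K$, depending only on
\begin{equation}\label{eq:data}
M:=\|n_\ini\|_{L^1},\qquad\|n_\ini\|_{H^2},\qquad\|c_\ini\|_{H^2},\qquad\|u_\ini\|_{H^3},
\end{equation}
such that for every $A\ge\bar A$ the unique local strong solution of \eqref{eq:system} is global, and
\begin{equation}\label{eq:main}
\|n\|_{L^\infty L^\infty}+\|c\|_{L^\infty W^{1,\infty}}+\|u\|_{L^\infty L^\infty}
\le K\big(1+A^{\frac13}\|\nabla c_\ini\|_{L^\infty}\big).
\end{equation}
\end{theorem}

\begin{remark}
Strong solutions are described in Lemma \ref{lem:local}. The statement in \cite{CCWZ} uses the time variable $At$, which affects neither global existence nor the norms in \eqref{eq:main}.
\end{remark}

\begin{remark}
The threshold $\bar A$ given by the proof involves less than \eqref{eq:data}. It depends only on $M$, $\|n_\ini\|_{L^4}$, $\|c_\ini\|_{L^4}$, $\|\widehat{c_\ini}\|_{L^1(\mathbb Z\times\R)}$ and $\|u_\ini\|_{H^1}$.
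\end{remark}

\noindent\textbf{Notations.}
\begin{itemize}
\item Spatial norms are taken over $\T\times\R$, even for functions of $y$ alone, and $\|\cdot\|_p=\|\cdot\|_{L^p}$. We write $L^rL^p=L^r(0,T;L^p)$, with $T=\infty$ in Theorem \ref{thm:main}, and
\[
E_T^s=C([0,T];H^s)\cap L^2(0,T;H^{s+1}).
\]
\item The Fourier transform is normalized by $f=\sum_{k\in\mathbb Z}\int_\R\widehat f(k,\eta)e^{i(kx+\eta y)}\,d\eta$, and $m(D)$ is the multiplier with symbol $m(k,\eta)$.
\item The letter $C$ stands for absolute constants, and $K$ for constants that depend only on \eqref{eq:data}. Neither ever depends on $A$ or $T$.
\end{itemize}

\noindent\textbf{Outline of the paper.} Section \ref{sec:ideas} reduces the theorem to three propositions. Section \ref{sec:prelim} contains the linear estimates, and Sections \ref{sec:uniform}--\ref{sec:pointwise} prove the propositions. The local theory is in Appendix \ref{sec:local}. No result of \cite{CCWZ} is used.

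\section{Key ideas and proof strategy}\label{sec:ideas}

\subsection{Main difficulties and new ideas}
There are two obstacles: the shear can amplify $\nabla c$ by a factor $A^{1/3}$, and the three equations are coupled through terms that are not small.

Let $S(t)$ be the solution operator of $\cL f=0$. Kelvin's formula \cite{Kelvin}, which one checks by differentiating, is
\begin{equation}\label{eq:kelvin}
S(t)e^{i(kx+\eta y)}=e^{-q_t^-(k,\eta)}e^{i(kx+(\eta-Akt)y)},\qquad
q_t^\pm(k,\eta):=\int_0^t\big(k^2+(\eta\pm Aks)^2\big)\,ds.
\end{equation}

\smallskip
\noindent\textbf{Key observation 1. The norm $L^2L^\infty$ does not see the amplification.}
The gradient of the wave \eqref{eq:kelvin} has the same modulus at every point, and the square of this modulus is an exact time derivative. Thus
\begin{equation}\label{eq:wave}
\int_0^\infty\big\|\nabla S(t)e^{i(kx+\eta y)}\big\|_\infty^2\,dt=\int_0^\infty(\partial_tq_t^-)\,e^{-2q_t^-}\,dt\le\frac12
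\end{equation}
for all $k$, $\eta$ and $A$. A drift in $L^2L^\infty$ costs only a constant factor in the $L^p$ estimates of the density for finite $p$.

\smallskip
\noindent\textbf{Key observation 2. A space-time bound on $n_{\neq}$ decouples the system.}
The vorticity is forced by $n_{\neq}$ alone. If $n_{\neq}$ is square integrable in time, ordinary viscosity therefore controls $u$. Given $u$, the equation for $c$ is linear, and its source consists of $n_{\neq}$ and a one-dimensional part of mass $M$. Given $c$, the equation for $n$ is linear. None of these steps requires $A$ to be large.

\smallskip
Several ingredients have precedents. The idea of putting the large initial chemical gradient into a time-integrable Gronwall coefficient is from \cite{CCWZ}, where it is carried out in weighted Sobolev norms. The function $\bar c$ below and its heat-kernel bound by the mass also appear there, and they express the dimension reduction of \cite{BH}. The explicit Couette kernel was applied to chemotaxis in \cite{DSW,WWW,KT}. Integrating in time at each frequency and then taking an $L^1$ norm in frequency is familiar from the Navier--Stokes theory of Lei--Lin \cite{LL}.

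\subsection{Construction of the bootstrap functional}
Fix $A\ge1$, and let $(n,c,u)$ be the solution on $[0,T_{\max})$ given by Lemma \ref{lem:local}. It satisfies $\|n(t)\|_1=M$. For $T<T_{\max}$ put
\[
\cE(T)=\|n_{\neq}\|_{L^2(0,T;L^2)}+\|n_{\neq}\|_{L^2(0,T;L^4)}.
\]
This function is continuous, and $\cE(0)=0$ however large the data are. Our only bootstrap assumption is
\begin{equation}\label{eq:boot}
\cE(T)\le1.
\end{equation}
We separate the chemical produced by the zero mode of the density:
\begin{equation}\label{eq:split}
c=\bar c+\tilde c,\qquad \bar c(t,y)=\int_0^te^{-s}e^{s\partial_y^2}n_0(t-s)\,ds.
\end{equation}
Since $\bar c$ does not depend on $x$, it solves $\cL\bar c+\bar c=n_0$. Hence
\begin{equation}\label{eq:ctilde}
\cL\tilde c+u\cdot\nabla\tilde c+\tilde c=n_{\neq}-u_2\partial_y\bar c,\qquad\tilde c(0)=c_\ini.
\end{equation}

\subsection{Main steps of the proof}
In the next three statements the data are as in Theorem \ref{thm:main}, while $A\ge1$ and $T<T_{\max}$ are arbitrary.

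\smallskip
\noindent\textbf{Step 1. Estimates uniform in the shear.}
\begin{proposition}\label{prop:uniform}
If \eqref{eq:boot} holds, then
\begin{align}
\|u\|_{L^\infty L^4}+\|u_{\neq}\|_{L^2L^\infty}&\le K,\label{eq:U}\\
\|\nabla\bar c\|_{L^\infty L^4}+\|\nabla\tilde c\|_{L^2L^\infty}&\le K,\label{eq:C}\\
\|n\|_{L^\infty L^2}+\|n\|_{L^\infty L^4}&\le K.\label{eq:N}
\end{align}
\end{proposition}

\noindent\textbf{Step 2. Enhanced dissipation of the density.}
\begin{proposition}\label{prop:close}
If \eqref{eq:boot} holds, then $\cE(T)\le K_0A^{-\frac16}$, where $K_0\ge1$ depends only on \eqref{eq:data}.
\end{proposition}

\noindent\textbf{Step 3. Pointwise bounds.}
\begin{proposition}\label{prop:pointwise}
If \eqref{eq:boot} holds, then \eqref{eq:main} holds on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A\ge\bar A:=(2K_0)^6$. By Proposition \ref{prop:close}, the continuous function $\cE$ takes no value in $(\frac12,1]$. Since $\cE(0)=0$, \eqref{eq:boot} holds for every $T<T_{\max}$. Proposition \ref{prop:pointwise} gives \eqref{eq:main} on $[0,T_{\max})$, and the continuation criterion in Lemma \ref{lem:local} forces $T_{\max}=\infty$.
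\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates for the Couette semigroup}
Let $\Sigma_tf(x,y)=f(x-Aty,y)$. Since $q_t^+(k,\eta-Akt)=q_t^-(k,\eta)$, formula \eqref{eq:kelvin} says that
\begin{equation}\label{eq:factor}
S(t)=\Sigma_t\,e^{-q_t^-(D)}=e^{-q_t^+(D)}\,\Sigma_t.
\end{equation}
The shear $\Sigma_t$ preserves measure. For a nonnegative quadratic form $q$, the operator $e^{-q(D)}$ is convolution with a Gaussian probability measure. All these operators are therefore contractions on every $L^p$, and they commute with $f\mapsto f_0$.

\begin{lemma}\label{lem:smooth}
For $A\ge0$, $t>0$ and $1\le p\le r\le\infty$,
\begin{equation}\label{eq:smooth}
\|S(t)f\|_r+t^{\frac12}\|\nabla S(t)f\|_r+t^{\frac12}\|S(t)\nabla f\|_r\le C(1+t^{-1})^{\frac1p-\frac1r}\|f\|_p.
\end{equation}
If $f_0=0$, the right side may be multiplied by $e^{-A^2t^3/21}$.
\end{lemma}

\begin{proof}
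For $A=0$ this is the usual heat estimate. It follows from Young's inequality and the semigroup property, since the heat kernel $G_t$ of $\T\times\R$ satisfies $\|G_t\|_1=1$, $\|G_t\|_\infty\le C(1+t^{-1})$ and $\|\nabla G_t\|_1\le Ct^{-1/2}$. Moreover,
\[
\|e^{\tau\partial_x^2}f\|_p\le Ce^{-\tau}\|f\|_p\qquad\text{if }f_0=0.
\]
This is clear for $\tau\le1$, and for $\tau\ge1$ the kernel $\sum_{k\ne0}e^{-\tau k^2+ikx}$ is bounded by $Ce^{-\tau}$. So both assertions hold with $H_t:=e^{t\Delta/8}e^{A^2t^3\partial_x^2/21}$ in place of $S(t)$. Now complete the square:
\[
q_t^\pm=t(k^2+\eta^2)\pm At^2k\eta+\frac{A^2t^3}3k^2
=\frac t8(k^2+\eta^2)+\frac{A^2t^3}{21}k^2+\frac{7t}8\Big(k^2+\big(\eta\pm\tfrac47Atk\big)^2\Big).
\]
The last term is a nonnegative quadratic form. By \eqref{eq:factor}, $S(t)=H_tR_t=R_t'H_t$, where $R_t$ and $R_t'$ are contractions on every $L^p$ that commute with $f\mapsto f_0$. Use the first factorization for $S(t)f$ and $\nabla S(t)f$, and the second for $S(t)\nabla f$.
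\end{proof}

\begin{lemma}\label{lem:free}
For $A\ge1$,
\begin{align}
\|\nabla S(t)f\|_{L^2(0,\infty;L^\infty)}&\le\|\widehat f\|_{L^1(\mathbb Z\times\R)}\le C\|f\|_{H^2},\label{eq:free2}\\
\|\nabla S(t)f\|_{L^\infty(0,\infty;L^\infty)}&\le CA^{\frac13}\|\nabla f\|_\infty.\label{eq:freeinf}
\end{align}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:free2} follows from \eqref{eq:wave} by Fourier inversion and Minkowski's inequality. The second is the Cauchy--Schwarz inequality. For \eqref{eq:freeinf}, note that \eqref{eq:factor} gives $\nabla S(t)f=S(t)\nabla f-At\,e_2\,S(t)\partial_xf$. As $(\partial_xf)_0=0$, Lemma \ref{lem:smooth} bounds the last term by $CAte^{-A^2t^3/21}\|\partial_xf\|_\infty\le CA^{1/3}\|\partial_xf\|_\infty$.
\end{proof}

\subsection{An estimate for the chemical equation}
The next lemma allows an additional drift of any size.

\begin{lemma}\label{lem:drift}
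Let $r\in\{2,\infty\}$, and let $u\in E_T^2$ be divergence free with $\|u\|_{L^\infty L^4}\le U$. Suppose that $w\in E_T^2$, $\nabla w\in L^rL^\infty$ and
\[
\cL w+u\cdot\nabla w+w=f,\qquad w(0)=w_\ini.
\]
Then, with a constant $C_U$ depending only on $U$,
\[
\|w\|_{L^rL^4}+\|\nabla w\|_{L^rL^\infty}\le2\|\nabla S(t)w_\ini\|_{L^rL^\infty}+C_U\big(\|w_\ini\|_4+\|f\|_{L^rL^4}\big).
\]
\end{lemma}

\begin{proof}
Testing with $w^3$ gives $\frac d{dt}\|w\|_4+\|w\|_4\le\|f\|_4$. Hence $\|w\|_{L^rL^4}\le\|w_\ini\|_4+\|f\|_{L^rL^4}$. For $\lambda\ge1$, add $(\lambda-1)w$ to both sides of the equation and apply Duhamel's formula:
\[
w(t)=e^{-\lambda t}S(t)w_\ini+\int_0^te^{-\lambda(t-s)}S(t-s)\big[f+(\lambda-1)w-u\cdot\nabla w\big](s)\,ds.
\]
By \eqref{eq:smooth}, $\int_0^\infty e^{-\lambda t}\|\nabla S(t)\|_{L^4\to L^\infty}\,dt\le C\lambda^{-1/4}$. Young's inequality in time yields
\[
\|\nabla w\|_{L^rL^\infty}\le\|\nabla S(t)w_\ini\|_{L^rL^\infty}
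+C\lambda^{-\frac14}\big(\|f\|_{L^rL^4}+\lambda\|w\|_{L^rL^4}+U\|\nabla w\|_{L^rL^\infty}\big).
\]
Take $\lambda=1+(2CU)^4$ and absorb the last term.
\end{proof}

\section{Proof of Proposition \ref{prop:uniform}}\label{sec:uniform}

The field $(Ay,0)+u$ is divergence free, so it drops out of the $L^2$ and $L^4$ energy identities. Step 1 of Appendix \ref{sec:local} justifies these identities despite the unbounded coefficient $Ay$.

\subsection{The velocity}
Let $\omega=\partial_yu_1-\partial_xu_2$ and $\nabla^\perp=(\partial_y,-\partial_x)$. Then $\Delta u=\nabla^\perp\omega$ and $\|\nabla u\|_2=\|\omega\|_2$. Since $\partial_yu_{2,0}=0$ and $u\in L^2$, we have $u_2=u_{2,\neq}$. Taking the curl and the $x$-average of the velocity equation gives
\begin{equation}\label{eq:vort}
\cL\omega+u\cdot\nabla\omega=-\partial_xn_{\neq},\qquad
(\partial_t-\partial_y^2)u_{1,0}=-\partial_y(u_{1,\neq}u_{2,\neq})_0.
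\end{equation}
Testing the first equation with $\omega$, we get $\frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2\le\|n_{\neq}\|_2^2$. By \eqref{eq:boot},
\[
\|\omega\|_{L^\infty L^2}+\|\nabla\omega\|_{L^2L^2}\le K.
\]
All frequencies of $u_{\neq}$ have modulus at least one. Therefore $\|u_{\neq}\|_2\le\|\omega\|_2$ and $\|u_{\neq}\|_\infty\le C\|u_{\neq}\|_{H^2}\le C\|\nabla\omega\|_2$, so that
\[
\|u_{\neq}\|_{L^\infty L^2}+\|u_{\neq}\|_{L^2L^\infty}\le K.
\]
Testing the second equation with $u_{1,0}$, we get $\frac d{dt}\|u_{1,0}\|_2^2\le\|u_{\neq}\|_2^2\|u_{\neq}\|_\infty^2$, and the right side has time integral at most $K$. Thus $\|u\|_{L^\infty H^1}\le K$. The embedding $H^1\subset L^4$ completes the proof of \eqref{eq:U}.

\subsection{The chemical}
The derivative of the heat kernel of $\R$ at time $s$ has $L^4(\R)$ norm $Cs^{-7/8}$. Since $\|n_0\|_1=M$, \eqref{eq:split} gives
\[
\|\nabla\bar c(t)\|_4\le CM\int_0^\infty e^{-s}s^{-\frac78}\,ds\le CM.
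\]
By \eqref{eq:boot} and \eqref{eq:U}, the source in \eqref{eq:ctilde} then satisfies
\[
\|n_{\neq}-u_2\partial_y\bar c\|_{L^2L^4}\le1+\|u_{\neq}\|_{L^2L^\infty}\|\nabla\bar c\|_{L^\infty L^4}\le K.
\]
By \eqref{eq:linear}, $\bar c\in E_T^2$. Hence $\tilde c\in E_T^2$, and in particular $\nabla\tilde c\in L^2L^\infty$. Lemma \ref{lem:drift} with $r=2$, together with \eqref{eq:U} and \eqref{eq:free2}, gives $\|\nabla\tilde c\|_{L^2L^\infty}\le K$. This proves \eqref{eq:C}.

\subsection{The density}
Test the density equation with $4n^3$ and put $z=n^2$:
\[
\frac d{dt}\|z\|_2^2+3\|\nabla z\|_2^2=6\int z\nabla z\cdot\nabla c\le\|\nabla z\|_2^2+9\|z\nabla c\|_2^2.
\]
Insert $c=\bar c+\tilde c$, use $\|z\nabla\bar c\|_2\le CM\|z\|_4$, and add $2\|z\|_2^2$ to both sides. We obtain
\begin{equation}\label{eq:z}
\frac d{dt}\|z\|_2^2+2\|z\|_{H^1}^2\le18\|\nabla\tilde c\|_\infty^2\|z\|_2^2+CM^2\|n\|_8^4+2\|n\|_4^4.
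\end{equation}
Sobolev's inequality gives $\|n\|_{16}^4=\|z\|_8^2\le C\|z\|_{H^1}^2$, and H\"older's inequality gives
\[
\|n\|_8\le M^{\frac1{15}}\|n\|_{16}^{\frac{14}{15}},\qquad\|n\|_4\le M^{\frac15}\|n\|_{16}^{\frac45}.
\]
Both powers of $\|n\|_{16}$ are below one. By Young's inequality, the last two terms in \eqref{eq:z} thus sum to at most $\|z\|_{H^1}^2+K$. Hence
\[
\frac d{dt}\|z\|_2^2+\|z\|_2^2\le18\|\nabla\tilde c\|_\infty^2\|z\|_2^2+K.
\]
Gronwall's inequality and \eqref{eq:C} yield
\[
\|n(t)\|_4^4\le\exp\big(18\|\nabla\tilde c\|_{L^2L^\infty}^2\big)\Big(\|n_\ini\|_4^4+K\int_0^te^{-(t-s)}\,ds\Big)\le K.
\]
Since $\|n\|_2\le M^{1/3}\|n\|_4^{2/3}$, this proves \eqref{eq:N}.\qed

\section{Proof of Proposition \ref{prop:close}}\label{sec:close}

Write the density flux as
\[
nu+n\nabla c=n_0(u_0+\nabla\bar c)+F,\qquad F:=n_{\neq}(u_0+\nabla\bar c)+n(u_{\neq}+\nabla\tilde c).
\]
By \eqref{eq:boot} and Proposition \ref{prop:uniform},
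\[
\|F\|_{L^2L^2}\le\|n_{\neq}\|_{L^2L^4}\|u_0+\nabla\bar c\|_{L^\infty L^4}+\|n\|_{L^\infty L^2}\|u_{\neq}+\nabla\tilde c\|_{L^2L^\infty}\le K.
\]
The term $n_0(u_0+\nabla\bar c)$ does not depend on $x$, so
\[
n_{\neq}(t)=S(t)(n_\ini)_{\neq}-\int_0^tS(t-s)\nabla\cdot F_{\neq}(s)\,ds.
\]
For $p\in\{2,4\}$, Lemma \ref{lem:smooth} and Young's inequality in time give
\[
\|n_{\neq}\|_{L^2L^p}\le C\|n_\ini\|_p\Big(\int_0^\infty e^{-2A^2t^3/21}\,dt\Big)^{\frac12}
+C\|F\|_{L^2L^2}\int_0^\infty\big(t^{-\frac12}+t^{-\frac34}\big)e^{-A^2t^3/21}\,dt.
\]
The substitution $t=A^{-2/3}\tau$ shows that the right side is at most $K(A^{-1/3}+A^{-1/6})$. As $A\ge1$, the proposition follows.\qed

\section{Proof of Proposition \ref{prop:pointwise}}\label{sec:pointwise}

\subsection{The velocity}
Testing the vorticity equation in \eqref{eq:vort} with $4\omega^3$ gives
\[
\frac d{dt}\|\omega\|_4^4=12\int\omega^2\big(n_{\neq}\partial_x\omega-|\nabla\omega|^2\big)\le3\int\omega^2n_{\neq}^2\le3\|n_{\neq}\|_4^2\|\omega\|_4^2.
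\]
By \eqref{eq:boot}, $\|\omega(t)\|_4^2\le\|\omega(0)\|_4^2+\frac32\le K$. From $(1-\Delta)u=u-\nabla^\perp\omega$ we have $u=\int_0^\infty e^{-s}e^{s\Delta}(u-\nabla^\perp\omega)\,ds$ at each fixed time. So \eqref{eq:smooth} with $A=0$ and \eqref{eq:U} give
\[
\|u\|_\infty\le C\big(\|u\|_4+\|\omega\|_4\big)\le K.
\]

\subsection{The chemical}
By Lemma \ref{lem:local}, $\nabla c\in L^\infty L^\infty$, so Lemma \ref{lem:drift} applies with $r=\infty$, $w=c$ and $f=n$. Using \eqref{eq:U}, \eqref{eq:N} and \eqref{eq:freeinf}, we find
\[
\|c\|_{W^{1,\infty}}\le C\big(\|c\|_4+\|\nabla c\|_\infty\big)\le K+CA^{\frac13}\|\nabla c_\ini\|_\infty.
\]

\subsection{The density}
Add $n$ to both sides of the density equation. Duhamel's formula becomes
\[
n(t)=e^{-t}S(t)n_\ini+\int_0^te^{-(t-s)}S(t-s)\big[n-\nabla\cdot(nu+n\nabla c)\big](s)\,ds.
\]
By \eqref{eq:smooth} with $p=4$ and $r=\infty$,
\[
\|n\|_{L^\infty L^\infty}\le\|n_\ini\|_\infty+C\|n\|_{L^\infty L^4}\big(1+\|u\|_{L^\infty L^\infty}+\|\nabla c\|_{L^\infty L^\infty}\big).
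\]
Together with \eqref{eq:N} and the two preceding bounds, this proves \eqref{eq:main} on $[0,T]$.\qed

\appendix
\section{Local well-posedness and continuation}\label{sec:local}

The argument is a standard contraction. It uses the product inequalities
\begin{align}
\|fg\|_{H^1}&\le C\|f\|_{H^1}\|g\|_{H^{3/2}},\label{eq:prod1}\\
\|fg\|_{H^s}&\le C\big(\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}\big),\qquad s=1,2,3.\label{eq:prod2}
\end{align}
The first follows from $H^1\subset L^4$ and $H^{3/2}\subset L^\infty\cap W^{1,4}$. The second is the classical inequality \cite[Lemma 3.4]{MB}, which passes from $\R^2$ to $\T\times\R$ by a cutoff in $x$.

\begin{lemma}\label{lem:local}
Let $A\ge1$, and let the data be as in Theorem \ref{thm:main}. Then \eqref{eq:system} has a solution on a maximal interval $[0,T_{\max})$ such that, for all $T<T_{\max}$,
\[
n\in E_T^2\cap C([0,T];L^1),\qquad c\in E_T^2\cap L^\infty(0,T;W^{1,\infty}),\qquad u\in E_T^3.
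\]
It is unique in the larger class $X_T=E_T^1\times E_T^2\times E_T^2$, and it satisfies $n,c\ge0$ and $\|n(t)\|_1=M$. If $T_{\max}<\infty$, then $\|n\|_\infty+\|\nabla c\|_\infty+\|u\|_\infty$ is unbounded on $[0,T_{\max})$.
\end{lemma}

\begin{proof}
Constants $C_*$ may depend on $A$ and on an upper bound for $T$.

\smallskip
\noindent\textbf{Step 1. The linear equation.}
With $h=\Sigma_{-t}f$, the equation $\cL f=g$ becomes
\[
\partial_t\widehat h+\big(k^2+(\eta-Akt)^2\big)\widehat h=\widehat{\Sigma_{-t}g}.
\]
On bounded time intervals $1+k^2+(\eta-Akt)^2$ is comparable to $1+k^2+\eta^2$, and $\Sigma_t$ is a strongly continuous group on each $H^s$. The energy estimate for the heat equation therefore applies at each frequency. For $s=1,2,3$ it shows that Duhamel's formula gives the unique solution in $E_T^s$, and that
\begin{equation}\label{eq:linear}
\|f\|_{E_T^s}\le C_*\big(\|f(0)\|_{H^s}+\|g\|_{L^2H^{s-1}}\big).
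\end{equation}
For $s=2$, the function $h$ is bounded and lies in $H^1(0,T;L^2)$. Since $\Sigma_t$ preserves measure, the chain rule for $h$ justifies the $L^2$ and $L^4$ energy identities for $f$, with no contribution from $Ay\partial_x$.

\smallskip
\noindent\textbf{Step 2. Existence and uniqueness.}
Let $\mathbb P$ be the Leray projection, which is bounded on each $H^s$. Since $\nabla\cdot\cL u=\cL(\nabla\cdot u)+A\partial_xu_2$, eliminating the pressure gives
\[
\cL u=Au_2e_1+\mathbb P\big(ne_2-2Au_2e_1-\nabla\cdot(u\otimes u)\big).
\]
Conversely, this equation implies $\cL(\nabla\cdot u)=0$, so it preserves $\nabla\cdot u=0$. Thus \eqref{eq:system} has the form $\cL V=\mathcal N(V)$, where $V=(n,c,u)$ and $\mathcal N$ is the sum of a linear part and a bilinear part.

Put $\mathcal H=H^1\times H^2\times H^2$ and $\mathcal G=L^2\times H^1\times H^1$. By \eqref{eq:prod1} and the interpolation $E_T^2\subset L^4H^{5/2}$,
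\[
\|n\nabla c\|_{L^2H^1}\le C\|n\|_{L^\infty H^1}\|c\|_{L^2H^{5/2}}\le CT^{\frac14}\|n\|_{E_T^1}\|c\|_{E_T^2}.
\]
Every other term of $\mathcal N$ is a bounded linear or bilinear map from $\mathcal H$ to $\mathcal G$, again by \eqref{eq:prod1}. For $T\le1$, both parts of $\mathcal N$ therefore map $X_T$ to $L^2(0,T;\mathcal G)$ with norm at most $C_*T^{1/4}$. By \eqref{eq:linear} and the contraction principle, there is a solution in $X_T$ for a time $T$ that depends only on $A$ and an upper bound for $\|V(0)\|_{\mathcal H}$. The same estimate on short intervals gives uniqueness. We obtain a maximal solution, and $\|V(t)\|_{\mathcal H}$ is unbounded if $T_{\max}<\infty$.

\smallskip
\noindent\textbf{Step 3. Regularity, sign and mass.}
Let $T<T_{\max}$. Since $H^1\subset L^4\cap L^8$, both $n-c-u\cdot\nabla c$ and $nu+n\nabla c$ lie in $L^\infty L^4$. Duhamel's formula, \eqref{eq:smooth} and \eqref{eq:freeinf} show that $\nabla c$ and $n$ are bounded. Then \eqref{eq:prod2} gives $nu+n\nabla c\in L^2H^2$ and $u\otimes u\in L^2H^3$. By \eqref{eq:linear}, $n\in E_T^2$ and $u\in E_T^3$.

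The negative part of $n$ satisfies $\frac d{dt}\|n_-\|_2^2\le\|\nabla c\|_\infty^2\|n_-\|_2^2$, so $n\ge0$. Then $\frac d{dt}\|c_-\|_2^2\le0$, so $c\ge0$. The flux $nu+n\nabla c$ lies in $C([0,T];W^{1,1})$, so its divergence is integrable with integral zero. The semigroup $S(t)$ is strongly continuous on $L^1$ and preserves integrals. Duhamel's formula now gives $n\in C([0,T];L^1)$ and $\int n(t)=M$.

\smallskip
\noindent\textbf{Step 4. Continuation.}
Suppose that $T_{\max}<\infty$ and $\|n\|_\infty+\|\nabla c\|_\infty+\|u\|_\infty\le R$ on $[0,T_{\max})$. By \eqref{eq:prod2}, $\|\mathcal N(V)\|_{\mathcal G}\le C_*(1+R)\|V\|_{\mathcal H}$. Hence \eqref{eq:linear} gives
\[
\|V(t)\|_{\mathcal H}^2\le C_*\|V(0)\|_{\mathcal H}^2+C_*(1+R)^2\int_0^t\|V(s)\|_{\mathcal H}^2\,ds,\qquad t<T_{\max}.
\]
By Gronwall's inequality $\|V(t)\|_{\mathcal H}$ stays bounded, which contradicts Step 2.
\end{proof}

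\end{document}
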